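\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\def\F{\mathbb{F}}
\def\Fbar{\overline{\mathbb{F}}_p}
\def\X{\mathcal{X}}
\def\AG{\mathrm{AG}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Rigidity results for orthomorphisms\\ and planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Latin square of prime order $p$ is \emph{linear} if, up to the names of its
symbols, it has the form $(x,y)\mapsto y-mx$ over $\F_p$. We prove that there is
an absolute constant $C$ with the following property. A set of mutually
orthogonal Latin squares of order $p$ that contains at least $Cp^{7/8}$ linear
squares, and also a non-linear square, has at most $(p-1)/2$ members, and at
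most $(p-3)/2$ if $p\equiv3\bmod4$. The sets that Evans built from quadratic
orthomorphisms attain these bounds. It follows that an affine plane of order $p$
is Desarguesian as soon as it shares $Cp^{7/8}$ of its $p+1$ parallel classes
with the Desarguesian plane.

We also show that cyclotomic orthomorphisms of a given index $e$ cannot produce
a non-Desarguesian plane of order $p$ when $e$ is at most a small constant times
$p^{1/6}$. The reason is a strengthening of the Carlitz--McConnel theorem for
prime fields: a function whose difference quotients omit a single cyclotomy
class of such an index is affine.

\bigskip
\noindent Keywords: plane of prime order, orthogonal Latin squares, cyclotomic
orthomorphism, net, Weil's Theorem.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. Two maps from $\F_p$ to itself are \emph{orthogonal}
when their difference is bijective, and an \emph{orthomorphism} is a map
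orthogonal to both the zero map and the identity. If $H$ is the subgroup of
index $e$ in $\F_p^*$, then its cosets are the \emph{cyclotomy classes} of index
$e$. An orthomorphism $\theta$ is \emph{cyclotomic of index $e$} when
$\theta(0)=0$ and $\theta(hx)=h\theta(x)$ for all $h\in H$ and $x\in\F_p$. Those
of index $1$ and $2$ are called \emph{linear} and \emph{quadratic}.

Each permutation $\theta$ of $\F_p$ gives a Latin square $(x,y)\mapsto
y-\theta(x)$. In this way $s$ pairwise orthogonal orthomorphisms, together with
the identity, give $s+1$ mutually orthogonal Latin squares (MOLS). The
orthomorphisms form a \emph{complete set} if $s=p-2$, and then the squares
define an affine plane of order $p$. We call a Latin square with rows and
columns indexed by $\F_p$ \emph{linear} if renaming its symbols turns it into
$y-mx$ for some $m\ne0$. The linear squares define the Desarguesian plane
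$\AG(2,p)$.

Whether there is any other plane of prime order is a classical open question,
and it is a principal reason for studying orthomorphisms of prime fields; see
Evans~\cite{Eva89,Eva92}. Over a field of odd square order $q$, two simple
methods give other planes. One is Ostrom's net replacement~\cite{Ost66}, which
keeps some of the linear squares and changes the rest. The other is cyclotomy:
the nearfield plane comes from a complete set of quadratic orthomorphisms. This
suggests two problems for prime orders.

\begin{problem}\label{p:1}
How large can a set of MOLS of order $p$ be if many, but not all, of its squares
are linear? Can it define a plane?
\end{problem}

\begin{problem}\label{p:2}
For which $e$ must a complete set of cyclotomic orthomorphisms of index $e$ over
$\F_p$ consist of linear orthomorphisms?
\end{problem}

Small non-linear sets are plentiful. Fear and Wanless~\cite{FW17} showed that
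pairwise orthogonal cyclotomic orthomorphisms with any prescribed list of least
indices exist in all large fields of suitable order. They also showed that a
near-linear orthomorphism of index $e$ (one that departs from a linear
orthomorphism on exactly one class) is orthogonal to $(p-1)/e-3$ linear
orthomorphisms. Using quadratic orthomorphisms, Evans~\cite{Eva92a} constructed
maximal sets of $(p-1)/2$ MOLS for $p\equiv1\bmod4$ and of $(p-3)/2$ MOLS for
$p\equiv3\bmod4$, where $p\ge7$.

The known restrictions come from the theory of directions. By the theorem of
R\'edei and Megyesi~\cite{Red73}, no non-linear square is orthogonal to more
than $(p-5)/2$ linear ones. The work of Lov\'asz and Schrijver~\cite{LS81} and
G\'acs~\cite{Gac03} describes the possible symbol classes of a square that is
orthogonal to more than about $p/3$ linear ones. Ball and G\'acs~\cite{BG09}
obtained partial information in a wider range. However, we know of no earlier
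result that excludes a non-Desarguesian plane in which, say, a quarter of the
squares are linear. For Problem~\ref{p:2}, the case $e=2$ follows from a theorem
of Carlitz~\cite{Car60}, and G\'acs's theorem applies only when $e\le3$.

Our main result, Theorem~\ref{t:main}, solves Problem~\ref{p:1} exactly when
``many'' means at least $Cp^{7/8}$, for an absolute constant $C$. The sets of
Evans are then the largest possible, even among sets of MOLS that do not come
from orthomorphisms. In particular, a non-Desarguesian plane of order $p$ has
fewer than $Cp^{7/8}$ parallel classes in common with $\AG(2,p)$. No symmetry of
the plane is assumed.

Our second result, Theorem~\ref{t:complete}, answers Problem~\ref{p:2} whenever
$(p-1)/e\ge Cp^{5/6}$: the complete set must be linear. Carlitz and
McConnel~\cite{McC63} proved that a function on $\F_p$ is affine if its
difference quotients all lie in one cyclotomy class of index greater than $1$;
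see \cite{XY26,Yip24} for recent extensions. We prove that, in the range just
stated, it is enough for the quotients to omit one class.

The paper runs as follows. In \S\ref{s:basics} we pass to the language of nets
and collect our tools. In \S\ref{s:trans} we show that a transversal of a large
linear net lies on few lines. In \S\ref{s:mols} we show that all the non-linear
transversals together use only a few slopes, and deduce the main theorem.
Complete sets of cyclotomic orthomorphisms are treated in \S\ref{s:cyclo}, and
\S\ref{s:conclude} discusses what is left open.

\section{The basics}\label{s:basics}

Throughout, $C$ is a sufficiently large absolute constant. Constants implied by
$O(\cdot)$ are absolute and do not depend on $C$. A hypothesis such as
$Cp^{7/8}\le k\le p+1$ forces $p$ to be large, and we use this without comment.

The word \emph{line} always means a straight line. Its \emph{direction} is its
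slope, which we identify with its point at infinity. A \emph{net} is a
collection of partitions of $\F_p^2$, called \emph{classes}, into \emph{blocks}
of size $p$, such that blocks from different classes meet in exactly one point.
A set of $s$ MOLS amounts to a net with $s+2$ classes, two of which are the rows
and the columns. An affine plane is a net with $p+1$ classes. A block is
\emph{linear} if it is a line, and a class is \emph{linear} if all its blocks
are. Thus a Latin square is linear precisely when its class is.

Let $M\subseteq\F_p\cup\{\infty\}$ be a set of $k$ directions. An
\emph{$M$-transversal} is a set of $p$ points of $\F_p^2$ that meets each line
of $\AG(2,p)$ with direction in $M$ exactly once. If $M$ is the set of
directions of the linear classes of a net, then every block of every other class
is an $M$-transversal.

We use Weil's Theorem in the following form; see \cite[Ch.~5]{Sti09}
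and~\cite{Per69}.

\begin{lemma}\label{l:weil}
A smooth projective absolutely irreducible curve of genus $g$ over $\F_p$ has
between $p+1-2g\sqrt p$ and $p+1+2g\sqrt p$ rational points. Let $\chi$ be a
character of $\F_p^*$ of order $j>1$. Let $\varphi$ be a function on the curve,
defined over $\F_p$, that is not a $j$-th power over $\Fbar$ and has $z$
distinct zeros and poles. Then
\[
\Big|\sum_Q\chi(\varphi(Q))\Big|\le(2g-2+z)\sqrt p,
\]
where $Q$ runs over the rational points other than the zeros and poles.
\end{lemma}

An absolutely irreducible plane curve $\Gamma$ of degree $r$ has genus at most
$(r-1)(r-2)/2$, and has $O(r^2)$ branches centred at singular points or at
infinity. So if $\Gamma$ is defined over $\F_p$, its set $\Gamma^\circ$ of
affine rational points satisfies
\begin{equation}\label{e:points}
|\Gamma^\circ|=p+O(r^2\sqrt p).
\end{equation}

The next lemma combines two known ideas. The vanishing of power sums
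in~\eqref{e:moments} is the method of \cite{LS81,Gac03}, and Ball and
G\'acs~\cite{BG09} conjectured that it forces the set onto a curve of small
degree. It is a Cayley--Bacharach condition, and such conditions are known to
have this effect; see \cite{EP90} and \cite[\S2]{Ban24}. We include a proof of
the version that we need.

\begin{lemma}\label{l:curve}
Suppose that $k\ge10\sqrt p$ and that $S$ is an $M$-transversal other than a
line. Then $S$ lies on a reduced curve $\X$ of degree $D\le2p/k$ whose
absolutely irreducible components are all defined over $\F_p$. A component of
degree $r$ contains at least $rk/2$ points of $S$ that lie on no other
component.
\end{lemma}

\begin{proof}
As $S$ contains a triangle, $k\le p-2$. For $1\le j<k$, the binary form
$\sum_{(x,y)\in S}(ux+vy)^j$ in $u,v$ has $k$ projective zeros, because
$\sum_{z\in\F_p}z^j=0$. So the form is zero. Its binomial coefficients are
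nonzero in $\F_p$, and $|S|=p$. Therefore
\begin{equation}\label{e:moments}
\sum_{P\in S}h(P)=0\qquad\text{for all $h\in\Fbar[x,y]$ of degree less than $k$.}
\end{equation}

Let $F\in\Fbar[x,y]$ be a nonzero polynomial of least degree $D$ that vanishes
on $S$, and let $\X$ be the curve $F=0$. Then $F$ is squarefree. Counting
coefficients gives $\binom{D+1}2\le p$, so $D\le\sqrt{2p}\le k/7$. Write
$F=F_1F_2$, where $F_1$ is irreducible of degree $r$, and put
$S_1=\{P\in S:F_2(P)\ne0\}$. This set is nonempty, by the minimality of $D$.

Let $n$ be the least degree of a polynomial that vanishes on $S_1$ and is not
divisible by $F_1$. The common zeros of coprime polynomials of degrees $r$ and
$n$ impose independent conditions on polynomials of degree at most $r+n-2$ (see,
for example, \cite{EGH96}). So some polynomial $h$ of degree at most $r+n-2$ is
nonzero at exactly one point of $S_1$. Applying \eqref{e:moments} to $F_2h$
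shows that $D+n-2\ge k$. Hence every polynomial of degree at most $k-D$ that
vanishes on $S_1$ is a multiple of $F_1$, and
\[
|S_1|\ge\binom{k-D+2}2-\binom{k-D-r+2}2\ge r\Big(k-D-\frac r2\Big)\ge\frac{rk}2.
\]
Summing over the components gives $Dk/2\le p$. Finally $|S_1|>r^2$, so by
B\'ezout's Theorem the curve $F_1=0$ coincides with its Frobenius conjugate.
\end{proof}

\section{Transversals of linear nets}\label{s:trans}

We say that an $M$-transversal $S$ is \emph{piecewise linear} if it is covered
by lines of $\AG(2,p)$, each containing at least $k/2$ points of $S$ that are on
none of the others. We fix one such cover for each piecewise linear $S$, and
call its members the \emph{supporting lines} of $S$. There are at most $2p/k$ of
them. Most of this section is spent proving:

\begin{theorem}\label{t:pl}
If $k\ge Cp^{7/8}$, then every $M$-transversal is piecewise linear.
\end{theorem}

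We have to show that the curve $\X$ in Lemma~\ref{l:curve} has no component of
degree greater than $1$. Suppose that $\Gamma$ is a component of degree $r\ge2$.
For $P\in\F_p^2$ and $m\in\F_p\cup\{\infty\}$, let $Y_P(m)$ be the number of
points of $\Gamma^\circ\setminus\{P\}$ on the line through $P$ with direction
$m$. The average of $Y_P$ over all directions is close to $1$, but on $M$ there
is a deficit.

\begin{lemma}\label{l:deficit}
If $k\ge Cp^{5/6}$, then $\sum_{P\in S}(Y_P(m)-1)\le-rk/4$ for every $m\in M$.
\end{lemma}

\begin{proof}
The line with direction $m$ through a point $Q\in\Gamma^\circ$ contains exactly
one point of $S$. This point differs from $Q$ if and only if $Q\notin S$. So the
sum equals $|\Gamma^\circ|-|S\cap\Gamma|-p$, which is at most
$O(r^2\sqrt p)-rk/2$ by \eqref{e:points} and Lemma~\ref{l:curve}. Now use
$r\sqrt p\le2p^{3/2}/k\le2k/C^2$.
\end{proof}

We will contradict this by showing that $Y_P$ and $Y_{P'}$ have little
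correlation for most pairs $P,P'\in S$. That requires some geometry over
$\Fbar$. Let $L$ be the function field of $\Gamma$ over $\Fbar$. Its places are
the branches of $\Gamma$. A branch has the same intersection number, called its
\emph{multiplicity}, with every line through its centre except its
\emph{tangent}, for which the number is larger. The multiplicities of the
branches centred at any one point sum to at most $r-1$. Those of all the
branches centred at infinity sum to at most $r$. Projection of $\Gamma$ from any
point has degree between $1$ and $r<p$, so it is separable and tamely ramified.

Call an affine line \emph{special} if it passes through an affine singular point
of $\Gamma$ or is the tangent of some branch (possibly centred at infinity). By
the Riemann--Hurwitz formula, a projection of $\Gamma$ is ramified at $O(r^2)$
branches. It follows that there are $O(r^2)$ special lines with any given
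direction, and $O(r^2)$ through any affine point that is not a singular point of
$\Gamma$. A direction is \emph{special for $P$} if the line through $P$ with
that direction is special.

For an affine point $P=(x_P,y_P)$, define $\varphi_P=(y-y_P)/(x-x_P)\in L$. This
is the projection from $P$ to the line at infinity. Its degree is $r$ if
$P\notin\Gamma$, and $r-1$ if $P$ is a smooth point of $\Gamma$.

\begin{lemma}\label{l:ramify}
Let $P$ be an affine point that is not a singular point of $\Gamma$. Put
$K=\Fbar(\varphi_P)$, and let $B$ be a field with $K\subsetneq B\subseteq L$.
Then $B/K$ is ramified over at least one direction that is special for $P$. If
$P\notin\Gamma$, it is ramified over at least two such directions.
\end{lemma}

\begin{proof}
Consider a branch lying over a direction $a$ that is not special for $P$. Its
centre $Q$ is not $P$, and its ramification index over $K$ is its intersection
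number with the line $PQ$, which is its multiplicity. If this exceeds $1$, then
$Q$ is singular, and so $Q$ is the point $a$ at infinity.

Let $\beta=[B:K]\ge2$ and $h=[L:B]$. Let $\nu_1,\dots,\nu_s$ be the ramification
indices of those ramified places of $B/K$ that lie over directions not special
for $P$. The branches above the $i$-th of these places are all ramified over
$K$. Hence they are centred at a single point at infinity, and their
multiplicities sum to $h\nu_i$. Therefore
\begin{equation}\label{e:nu}
h\nu_i\le r-1\quad\text{for each $i$},\qquad h\sum_{i=1}^s\nu_i\le r.
\end{equation}
By the Riemann--Hurwitz formula, the sum of $\nu-1$ over all ramification
indices $\nu$ of $B/K$ is at least $2\beta-2$. Any one direction contributes at
most $\beta-1$ to this sum.

Suppose that $P\notin\Gamma$ and that at most one special direction is ramified.
Then $\sum(\nu_i-1)\ge\beta-1$. Here $h\beta=r$, so \eqref{e:nu} gives
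$\nu_i<\beta$ and $\sum\nu_i\le\beta$. The first of these forces $s\ge2$, and
the second forces $s\le1$, a contradiction.

Suppose that $P\in\Gamma$ and that no special direction is ramified. Then
$s\ge2$ and $\sum\nu_i\ge2\beta$. Here $h\beta=r-1$, so \eqref{e:nu} gives
$2(r-1)\le r$. Thus $r=2$ and $\beta=1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pl}]
Let $S$ be an $M$-transversal other than a line, and suppose that $\X$ has a
component $\Gamma$ of degree $r\ge2$. Note that $r\le D\le p^{1/8}$. Let
$\Delta$ be the set of points at infinity of $\X$, so that $|\Delta|\le D$.

We first discard some pairs of points. A line that is not a component of $\X$
contains at most $D$ points of $S$. Call $P\in S$ \emph{exceptional} if it is a
singular point of $\X$, or if it lies on a special line that has direction in
$\Delta$ and is not a component of $\X$. There are $O(r^2D^2)$ exceptional
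points. Call $(P,P')\in S^2$ \emph{bad} if either point is exceptional, or if
$P'$ lies on a special line that is not a component of $\X$ and whose direction
is special for $P$. For a given non-exceptional $P$ there are $O(r^4)$ such
lines. So the number of bad pairs is
\[
O(pr^2D^2+pr^4D)=O(r^2p^{3/2}).
\]

Let $(P,P')$ be a pair that is not bad. Suppose that a direction $a$ is special
for $P$, and that $a$ either belongs to $\Delta$ or is special for $P'$. In the
latter case the line through $P'$ with direction $a$ is a component of $\X$, so
$a\in\Delta$ in both cases. Since $P$ is not exceptional, the line through $P$
with direction $a$ is a component of $\X$, and it is the only component through
$P$. We conclude that there is at most one such $a$, and that there is none if
$P\in\Gamma$.

Regard two copies $L,L'$ of the function field of $\Gamma$ as extensions of
$K=\Fbar(m)$, by sending $m$ to $\varphi_P$ and to $\varphi_{P'}$ respectively.
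Embed both in a separable closure of $K$, and let $\Omega$ be the Galois closure
of $L'/K$. Then $\Omega/K$ is ramified only where $L'/K$ is, and hence only over
directions that belong to $\Delta$ or are special for $P'$. By the previous
paragraph and Lemma~\ref{l:ramify}, we must have $L\cap\Omega=K$. So $L$ and
$L'$ are linearly disjoint over $K$. In other words, the fibre product of the
maps $\varphi_P$ and $\varphi_{P'}$ on the smooth model of $\Gamma$ is
absolutely irreducible. It is defined over $\F_p$. By Castelnuovo's
inequality~\cite[\S3.11]{Sti09}, its genus is at most $2rg+(r-1)^2=O(r^3)$,
where $g$ is the genus of $\Gamma$.

If $m$ is special for neither $P$ nor $P'$, then the pairs of points counted by
$Y_P(m)Y_{P'}(m)$ are smooth rational points of the fibre product. There are
$O(r^2)$ other directions, and $Y_P(m)Y_{P'}(m)\le r^2$ for each. With $m$
running over $\F_p\cup\{\infty\}$, Lemma~\ref{l:weil} therefore gives
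$\sum_mY_P(m)Y_{P'}(m)\le p+O(r^3\sqrt p)$. Also
$\sum_mY_P(m)=p+O(r^2\sqrt p)$ by~\eqref{e:points}, and likewise for $P'$. Hence
\begin{equation}\label{e:corr}
\sum_m(Y_P(m)-1)(Y_{P'}(m)-1)\le O(r^3\sqrt p).
\end{equation}
For a bad pair, the left side of \eqref{e:corr} is at most
$r|\Gamma^\circ|+p+1=O(rp)$. Summing over all pairs and using
Lemma~\ref{l:deficit}, we obtain
\[
k\Big(\frac{rk}4\Big)^2\le\sum_m\Big(\sum_{P\in S}(Y_P(m)-1)\Big)^2=O(r^3p^{5/2}).
\]
As $r\le2p/k$, this says that $k^4=O(p^{7/2})$, which is false when $C$ is large
enough.
\end{proof}

We finish the section by showing that a piecewise linear transversal which is
not a line makes $M$ biased. For each direction $a$, fix a nonzero vector
$w_a\in\F_p^2$ with that direction. For $a\ne b$, put
\[
\rho_{a,b}(m)=\frac{\det(w_m,w_a)}{\det(w_m,w_b)}.
\]
This is a fractional linear function of $m$, with its zero at $a$ and its pole
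at $b$. For $\lambda,\lambda'\ne0$, the line joining $Z+\lambda w_a$ to
$Z+\lambda'w_b$ has direction $m$ if and only if
$\lambda'=\lambda\rho_{a,b}(m)$.

\begin{lemma}\label{l:bias}
Let $k\ge10\sqrt p$, and let $S$ be a piecewise linear $M$-transversal other
than a line. Then the supporting lines of $S$ are not all parallel. If two of
them have distinct directions $a$ and $b$, then there is a nontrivial character
$\chi$ of $\F_p^*$ such that
\[
\Big|\sum_{m\in M}\chi(\rho_{a,b}(m))\Big|\ge\frac{k^2}{2p}.
\]
\end{lemma}

\begin{proof}
No supporting line has its direction in $M$. Suppose that they are all parallel.
After a linear change of coordinates, $S=\bigcup_{i=1}^tA_i\times\{y_i\}$, where
$2\le t\le k$, the $y_i$ are distinct, and each $A_i$ is a nonempty proper
subset of $\F_p$. Let $\zeta$ be a complex primitive $p$-th root of unity. Then
$c_i=\sum_{x\in A_i}\zeta^x$ is nonzero. For $k$ values of $u\in\F_p$ the map
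$(x,y)\mapsto x+uy$ is a bijection from $S$ to $\F_p$, and so
$\sum_ic_i\zeta^{uy_i}=0$. This contradicts Chebotar\"ev's theorem that every
square submatrix of $(\zeta^{uy})_{u,y\in\F_p}$ is nonsingular
(see~\cite{Tao05}).

Now let supporting lines with directions $a$ and $b$ meet at $Z$. Put
\[
A=\{\lambda\in\F_p^*:Z+\lambda w_a\in S\},\qquad
A'=\{\lambda\in\F_p^*:Z+\lambda w_b\in S\}.
\]
Both sets have at least $k/2$ elements, and $\rho_{a,b}(m)A$ is disjoint from
$A'$ for every $m\in M$. Writing $\chi(A)=\sum_{\lambda\in A}\chi(\lambda)$, we
deduce that
\[
\sum_\chi\chi(A)\overline{\chi(A')}\sum_{m\in M}\chi(\rho_{a,b}(m))=0.
\]
The trivial character contributes $k|A||A'|$. By the Cauchy--Schwarz inequality
and Parseval's identity, $\sum_\chi|\chi(A)\chi(A')|\le p\sqrt{|A||A'|}$. So for
some nontrivial $\chi$ the inner sum has modulus at least
$k\sqrt{|A||A'|}/p\ge k^2/(2p)$.
\end{proof}

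\section{Orthogonal Latin squares of prime order}\label{s:mols}

We now turn from single transversals to whole nets, and answer
Problem~\ref{p:1}.

\begin{theorem}\label{t:main}
Suppose that a set of $s$ MOLS of prime order $p$ contains at least $Cp^{7/8}$
linear squares and at least one non-linear square. Then
\[
s\le\begin{cases}(p-1)/2&\text{if }p\equiv1\bmod4,\\
(p-3)/2&\text{if }p\equiv3\bmod4.\end{cases}
\]
Equality is attained for every sufficiently large prime $p$.
\end{theorem}

\begin{corollary}\label{c:plane}
Let $\Pi$ be an affine plane of prime order $p$. If at least $Cp^{7/8}$ parallel
classes of $\Pi$ form a net isomorphic to one formed by parallel classes of
$\AG(2,p)$, then $\Pi$ is Desarguesian.
\end{corollary}

\begin{proof}
Use the isomorphism to identify the points of $\Pi$ with $\F_p^2$, choosing
coordinates so that two of the given classes are the rows and columns. Then
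$\Pi$ is a set of $p-1$ MOLS. After a slight increase in $C$,
Theorem~\ref{t:main} shows that they are all linear.
\end{proof}

The first step towards Theorem~\ref{t:main} is a large sieve argument. It shows
that one set $M$ cannot be biased in many ways at once.

\begin{lemma}\label{l:slopes}
Let $k\ge Cp^{7/8}$. Let $\Sigma$ be the set of all directions of supporting
lines of $M$-transversals that are not lines. Then $|\Sigma|\le16(p/k)^3$.
\end{lemma}

\begin{proof}
For each $a\in\Sigma$, Lemma~\ref{l:bias} provides a direction $b(a)\ne a$, a
nontrivial character $\chi_a$ and a complex number $\gamma_a$ of modulus $1$
such that the function $f_a(m)=\gamma_a\chi_a(\rho_{a,b(a)}(m))$ satisfies
$\sum_{m\in M}f_a(m)\ge k^2/(2p)$. We set $f_a=0$ at $a$ and $b(a)$.

If $\{a,b(a)\}\ne\{a',b(a')\}$, then some direction belongs to just one of these
pairs. Writing $\chi_a$ and $\chi_{a'}$ as powers of a character of order $p-1$,
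we can then apply Lemma~\ref{l:weil} on the projective line to get
$|\sum_mf_a(m)\overline{f_{a'}(m)}|\le2\sqrt p$. For a given $a$, the two pairs
coincide for at most two values of $a'$, and for these the sum has modulus at
most $p$. With $n=|\Sigma|$, the Cauchy--Schwarz inequality gives
\[
\Big(\frac{nk^2}{2p}\Big)^2\le k\sum_m\Big|\sum_{a\in\Sigma}f_a(m)\Big|^2
\le k\big(2np+2n^2\sqrt p\big).
\]
Since $k^3\ge16p^{5/2}$, the term $2kn^2\sqrt p$ is at most half of the left
side. The result follows.
\end{proof}

A non-linear class may contain some linear blocks, so we need one more
observation.

\begin{lemma}\label{l:class}
Suppose that a block $T$ of a net has at least $n$ points on each of two
non-parallel lines, where $n\ge2$. Then the class of $T$ contains at least $n$
non-linear blocks.
\end{lemma}

\begin{proof}
Let the class have $j$ non-linear blocks. We may assume that $j<p$. The linear
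blocks of the class are disjoint, so they have a common direction $a$, and $T$
lies in the union of the remaining $j$ lines with direction $a$. One of the two
given lines has a different direction, and so meets this union in $j$ points.
\end{proof}

\begin{theorem}\label{t:few}
A net with exactly $k$ linear classes, where $k\ge Cp^{7/8}$, has at most
$64(p/k)^4$ non-linear classes.
\end{theorem}

\begin{proof}
Let $M$ be the set of directions of the linear classes. By Theorem~\ref{t:pl},
each non-linear block is covered by its supporting lines, and these have
directions in $\Sigma$.

Fix a line $\ell$, and consider the sets $T\cap\ell$, where $T$ is a non-linear
block having $\ell$ as a supporting line. Each has at least $k/2$ points, and
any two share at most one point. So any $n$ of them have total size at most
$p+\binom n2$. Taking $n=\lfloor4p/k\rfloor+1\le k/2$ would give
$nk/2\le p+nk/4$, which is false. Hence there are at most $4p/k\le\sqrt p$ of
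these sets, and their total size is at most $2p$.

There are $p|\Sigma|$ lines with direction in $\Sigma$, and each block has $p$
points. So there are at most $2p|\Sigma|$ non-linear blocks. By
Lemmas~\ref{l:bias} and~\ref{l:class}, each non-linear class contains at least
$k/2$ of them. The number of non-linear classes is therefore at most
$4p|\Sigma|/k$, and Lemma~\ref{l:slopes} completes the proof.
\end{proof}

Theorem~\ref{t:few} brings a large net into the range of the following result,
which combines the theorems of R\'edei and Megyesi~\cite{Red73}, Lov\'asz and
Schrijver~\cite{LS81} and G\'acs~\cite{Gac03}.

\begin{lemma}\label{l:gacs}
Let $p>11$. If the lines joining pairs of points of a non-collinear set of $p$
points in $\AG(2,p)$ have fewer than $2(p-1)/3$ directions, then the set is an
affine image of the graph of $x\mapsto x^{(p+1)/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
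Consider the corresponding net, and let $M$ be the set of directions of its $k$
linear classes. Let $\eta$ be the quadratic character, with $\eta(0)=0$, and put
$\delta=\eta(-1)$. We may assume that $s\ge(p-1)/2$. By Theorem~\ref{t:few}
there are at most $\sqrt p$ non-linear classes, so $k\ge p/2-\sqrt p$. By
Lemma~\ref{l:gacs}, every non-linear block has the form
\[
Z+\{\lambda\alpha w_a,\ \lambda\beta w_b:\eta(\lambda)\ne-1\}
\]
for some point $Z$, directions $a\ne b$ and $\alpha,\beta\in\F_p^*$. Since the
block is an $M$-transversal,
\begin{equation}\label{e:quad}
\eta(\rho_{a,b}(m))=-\eta(\alpha\beta)\qquad\text{for all }m\in M.
\end{equation}
In particular $k\le(p-1)/2$. So it suffices to show that there are at most two
non-linear classes when $\delta=1$, and at most one when $\delta=-1$.

By Lemma~\ref{l:weil}, only $p/4+O(\sqrt p)$ directions can satisfy conditions
of the form \eqref{e:quad} for two different pairs $\{a,b\}$. So all non-linear
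blocks have the same pair $\{a,b\}$, and hence the same value of
$\eta(\alpha\beta)$. Take the vectors $\alpha w_a,\beta w_b$ of one such block
as a new basis. Every non-linear block then has the form $Z+T_\varepsilon$, with
\emph{centre} $Z$ and \emph{sign} $\varepsilon=\pm1$, where
\[
T_\varepsilon=\{(0,0)\}\cup\{(x,0),(0,x):\eta(x)=\varepsilon\}.
\]
Two such sets whose centres agree in exactly one coordinate share $p/4+O(1)$
points. So any two distinct centres of blocks differ in both coordinates. When
$uv\ne0$, the only possible common points of $T_\varepsilon$ and
$(u,v)+T_{\varepsilon'}$ are $(u,0)$ and $(0,v)$. The first is common when
$(\eta(u),\eta(v))=(\varepsilon,\delta\varepsilon')$, and the second when
$(\eta(u),\eta(v))=(\delta\varepsilon',\varepsilon)$. Thus
\begin{equation}\label{e:meet}
\big|T_\varepsilon\cap((u,v)+T_{\varepsilon'})\big|=1
\iff\varepsilon\varepsilon'=-\delta\ \text{ and }\ \eta(uv)=-1.
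\end{equation}

If $\delta=1$, then \eqref{e:meet} shows that blocks of the same sign belong to
the same class. So there are at most two non-linear classes.

Suppose that $\delta=-1$ and that there are two non-linear classes. By
Lemma~\ref{l:class}, each has at least $(p+1)/2$ non-linear blocks, and within a
class these have distinct centres. By~\eqref{e:meet}, a non-linear block of
either class has the same sign as all but at most one of the non-linear blocks
of the other. It follows that all these blocks have the same sign. Their centres
are then distinct, and so have distinct first coordinates. This is impossible,
as there are at least $p+1$ of them. The upper bound is proved.

Equality is attained by the construction of Evans~\cite{Eva92a}, which in the
present notation runs as follows. The sets $T_1$ and $T_{-1}$ are transversals
to the $(p-1)/2$ linear classes whose directions $m$ satisfy $\eta(-m)=-1$. Let
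$\ell$ be a line in one of these classes, and adjoin the class
$\{Z+T_1:Z\in\ell\}$. If $\delta=1$, then by \eqref{e:meet} we may also adjoin
$\{Z+T_{-1}:Z\in\ell\}$. Taking two of the linear classes as rows and columns
gives the required MOLS.
\end{proof}

\section{Complete sets of cyclotomic orthomorphisms}\label{s:cyclo}

When $M$ is a cyclotomy class, we can estimate the sum of $Y_P$ over $M$
directly. This gives a better exponent, and also rules out the bias in
Lemma~\ref{l:bias}.

\begin{theorem}\label{t:omit}
Let $H$ be a subgroup of $\F_p^*$ of order at least $Cp^{5/6}$, and let $M$ be a
coset of $H$. If $f:\F_p\to\F_p$ satisfies
\[
\frac{f(x)-f(x')}{x-x'}\notin M\qquad\text{for all }x\ne x',
\]
then $f(x)=ax+b$ for some $a,b\in\F_p$.
\end{theorem}

\begin{proof}
Put $k=|H|$ and $e=(p-1)/k$. The graph $S$ of $f$ is an $M$-transversal. Suppose
that it is not a line, and let $\X$ be given by Lemma~\ref{l:curve}. If
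$M=m_0H$, then the indicator function of $M$ on $\F_p^*$ is
\begin{equation}\label{e:ind}
m\mapsto\frac1e\sum_{\psi^e=1}\psi(m/m_0),
\end{equation}
where $\psi$ denotes a character of $\F_p^*$.

Suppose first that $\X$ has a component $\Gamma$ of degree $r\ge2$. Let
$P\in S$, and suppose that $\varphi_P=z^j$ for some $z\in L$ and $j\ge2$. Then
$j\le r<p$, so $\Fbar(z)$ is a proper extension of $\Fbar(\varphi_P)$ ramified
only over $0$ and $\infty$. By Lemma~\ref{l:ramify}, either $P$ is a singular
point of $\Gamma$, or $P$ lies on a special vertical line, or $P$ lies both on
$\Gamma$ and on a special horizontal line. As $S$ has one point on each vertical
line, there are $O(r^3)$ such points $P$. For every other $P\in S$,
Lemma~\ref{l:weil} with \eqref{e:points} and \eqref{e:ind} gives
\[
\sum_{m\in M}Y_P(m)=\big|\{Q\in\Gamma^\circ\setminus\{P\}:\varphi_P(Q)\in M\}\big|
=k+O(r^2\sqrt p).
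\]
Since $Y_P\ge0$ for all $P$, Lemma~\ref{l:deficit} now yields
\[
\frac{rk^2}4\le\sum_{P\in S}\sum_{m\in M}(1-Y_P(m))\le O(r^2p^{3/2}+r^3k).
\]
As $r\le2p/k$, we get $k^3=O(p^{5/2})$, which is false for large $C$.

So $S$ is piecewise linear, and none of its supporting lines is vertical. By
Lemma~\ref{l:bias}, there are distinct $a,b\in\F_p$ and a nontrivial $\chi$ with
\[
\Big|\sum_{m\in M}\chi\Big(\frac{m-a}{m-b}\Big)\Big|\ge\frac{k^2}{2p}\ge p^{2/3}.
\]
At least one of $a,b$ is nonzero, so by \eqref{e:ind} and Lemma~\ref{l:weil} the
left side is $O(\sqrt p)$. This contradiction proves the theorem.
\end{proof}

To answer Problem~\ref{p:2}, we apply Theorem~\ref{t:omit} to the function that
records the values of all the orthomorphisms at one point.

\begin{theorem}\label{t:complete}
Let $e$ be a divisor of $p-1$ with $(p-1)/e\ge Cp^{5/6}$. Then every complete
set of cyclotomic orthomorphisms of index $e$ over $\F_p$ consists of linear
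orthomorphisms.
\end{theorem}

\begin{proof}
Let $H$ be the subgroup of index $e$. Adjoining the zero map and the identity,
we have $p$ pairwise orthogonal maps that fix $0$. Their values at $1$ are
distinct, so we may label them $\theta_a$, for $a\in\F_p$, with $\theta_a(1)=a$.
Then $\theta_a(h)=ah$ for all $h\in H$.

Fix $x\notin H$ and put $f(a)=\theta_a(x)$. If $a\ne b$, then
$\theta_a-\theta_b$ is injective, so
\[
f(a)-f(b)\ne\theta_a(h)-\theta_b(h)=(a-b)h\qquad\text{for all }h\in H.
\]
By Theorem~\ref{t:omit}, $f$ is affine. Since $f(0)=0$ and $f(1)=x$, we have
$\theta_a(x)=ax$.
\end{proof}

In terms of collineations, this reads as follows.

\begin{corollary}\label{c:homology}
A projective plane of prime order $p$ is Desarguesian if it admits a nontrivial
elation and a homology of order at least $Cp^{5/6}$ with the same axis.
\end{corollary}

\begin{proof}
Take the axis as the line at infinity. Let $P$ and $Z$ be the centres of the
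elation and the homology. The elation generates a group of order $p$, which acts
regularly on the affine points of each affine line through $P$ and contains
every elation with this centre and axis. Identify the group with $\F_p$. The
homology acts on it by conjugation as multiplication by some $h\in\F_p^*$. No
nontrivial power of the homology commutes with the elation, since the elation
moves $Z$. So $h$ has the same order as the homology.

Choose two lines $\ell_0,\ell_1$ through $Z$ other than $PZ$. For an affine
point $Q$, let $y(Q)\in\F_p$ be the elation that carries a point of $\ell_0$ to
$Q$, and let $x(Q)=y(PQ\cap\ell_1)$. These coordinates identify the affine
points with $\F_p^2$, and the homology becomes $(x,y)\mapsto(hx,hy)$. The
remaining $p-2$ lines through $Z$ are the graphs of a complete set of
orthomorphisms $\theta$ satisfying $\theta(hx)=h\theta(x)$. These are linear by
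Theorem~\ref{t:complete}. Every affine line of the plane is vertical or is a
vertical translate of a line through $Z$, so the plane is Desarguesian.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

We have solved Problem~\ref{p:1} for sets with at least $Cp^{7/8}$ linear
squares, and Problem~\ref{p:2} for indices up to a constant multiple of
$p^{1/6}$. The uniqueness of the plane of prime order remains open, even for
planes that come from orthomorphisms. Neither of our results extends to all
prime powers: for odd square $q$, the Hall plane shares $q-\sqrt q$ parallel
classes with $\AG(2,q)$, and the nearfield plane comes from quadratic
orthomorphisms.

We do not expect the exponents $7/8$ and $5/6$ to be best possible.
Lemma~\ref{l:curve} needs only $k\ge10\sqrt p$, and the loss comes from applying
Weil's Theorem to curves whose degree may be as large as $2p/k$. It is natural
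to ask whether Corollary~\ref{c:plane} and Theorem~\ref{t:complete} hold with
exponent $1/2$.

Some lower bound on $|H|$ is necessary in Theorem~\ref{t:omit}. Indeed, by
\cite{FW17}, any bounded number of linear orthomorphisms over a large prime
field are all orthogonal to some non-linear quadratic orthomorphism. So when
$(p-1)/e$ is bounded, a solution of Problem~\ref{p:2} will have to use more
about a complete set than the single omitted class that we used.

\end{document}
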